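\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{que}[thm]{Question}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Ext}{\mathcal{E}}

\begin{document}

\title{On Rotation Numbers of a Fixed Pseudo-circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homeomorphism of the sphere that preserves a pseudo-circle, its sides and the orientation has a rotation number. We study which rotation numbers can occur on one and the same embedded pseudo-circle. We show that every proper $\sigma$-compact subgroup $H$ of the circle acts on the sphere with an invariant pseudo-circle, so that each $\alpha\in H$ has rotation number $\alpha$ and each irrational $\alpha$ acts minimally on the pseudo-circle. This is sharp, since commuting homeomorphisms never realize all rotation numbers on a pseudo-circle. We also find a single embedding that carries a minimal homeomorphism disjoint from any given compact minimal system. These results answer questions stated by Boro\'nski, Fory\'s-Krawiec and Oprocha. Finally, we prove that the circle of pseudo-arcs admits minimal homeomorphisms, so that the pseudo-arc is the only homogeneous plane continuum that is not minimal.
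\end{abstract}

\maketitle

\section{Introduction}
A self-map of a compact metric space is \emph{minimal} if all its forward orbits are dense. The simplest plane continuum with a minimal homeomorphism is the circle $\T=\R/\Z$. A very different one is Bing's pseudo-circle \cite{Bing}, which separates the plane but contains no arc. Handel \cite{Handel} showed that it is a minimal set of an area preserving smooth diffeomorphism. Further examples were given by Herman \cite{Herman}, and Ch\'eritat \cite{Cheritat} realized the pseudo-circle as the boundary of a Siegel disk. B\'eguin, Crovisier and J\"ager \cite{BCJ} decomposed the torus into pseudo-circles that are permuted by a minimal diffeomorphism. Boro\'nski, Kennedy, Liu and Oprocha \cite{BKLO} found minimal noninvertible maps of the pseudo-circle. Boro\'nski, Fory\'s-Krawiec and Oprocha \cite{BFO}, answering a question from \cite{DSS}, showed that for every minimal system $(X,T)$ there are an embedded pseudo-circle $\Lambda$ and an annulus homeomorphism $F$ preserving it such that $T\times F|_\Lambda$ is minimal.

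If a pseudo-circle is a minimal set of an orientation preserving homeomorphism of the sphere, then its rotation number is irrational \cite{MN}. In constructions of Handel's type this number is not prescribed. It arises as a limit of rationals that are chosen together with the embedding, and the embedding is tailored to one homeomorphism. Three questions about this dependence are stated as open in \cite[Question 3.7 and the paragraph before it]{BFO}.
\begin{itemize}
\item[(Q1)] Which numbers are rotation numbers of minimal pseudo-circle homeomorphisms?
\item[(Q2)] Can two such numbers, other than integer multiples of one number, occur on the same embedding?
\item[(Q3)] Can the embedding in the theorem of \cite{BFO} be chosen independently of $(X,T)$?
\end{itemize}
We answer the first two by determining which $\sigma$-compact groups of rotation numbers can be realized on a single pseudo-circle. Below, $\Ext(\Lambda)$ is the group of orientation preserving homeomorphisms of the sphere that preserve $\Lambda$ and fix a marked point on each side of it, and $\rho$ is the rotation number.
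\vspace{0.2cm}

\noindent
{\bfseries Theorem \ref{thm:main}. }{\it For a $\sigma$-compact subgroup $H$ of $\T$ the following are equivalent.
\begin{enumerate}[(i)]
\item $H\neq\T$.
\item There are a pseudo-circle $\Lambda$ and a homomorphism $H\to\Ext(\Lambda)$, $\alpha\mapsto F_\alpha$, such that $\rho(F_\alpha)=\alpha$ for all $\alpha$ and $F_\alpha|_\Lambda$ is minimal for all irrational $\alpha$.
\item There are a pseudo-circle $\Lambda$ and an abelian group $G\subset\Ext(\Lambda)$ with $\rho(G)=H$.
\end{enumerate}}
\vspace{0.2cm}

\noindent
In particular every irrational number occurs, with no arithmetic restriction, and any countably many prescribed irrationals occur on a common embedding. One embedding can even carry a set of rotation numbers of Hausdorff dimension one. The action is built in Section \ref{sec:construction} by the conjugation method of Anosov and Katok \cite{AK}, with nested crooked annuli as in \cite{Handel,Herman,BCJ}. Usually the conjugacies in this method commute with a rational rotation. Ours have no exact symmetry. Instead they almost commute with all rotations in a given compact subset of $H$. The obstruction for $H=\T$ is proved in Section \ref{sec:obstruction}. In Section \ref{sec:disjoint} we answer (Q3) for systems on compact metric spaces.
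\vspace{0.2cm}

\noindent
{\bfseries Theorem \ref{thm:disjoint}. }{\it There is a pseudo-circle $\Lambda$ with the following property. For every minimal map $T$ of a compact metric space there is $F\in\Ext(\Lambda)$ such that $T\times F|_\Lambda$ is minimal.}
\vspace{0.2cm}

\noindent
Hoehn and Oversteegen \cite{HO} proved that the only homogeneous plane continua are the circle, the pseudo-arc and the circle of pseudo-arcs. In Section \ref{sec:homogeneous} we change one parameter of the construction and decide which of them are minimal.
\vspace{0.2cm}

\noindent
{\bfseries Theorem \ref{thm:homogeneous}. }{\it A homogeneous plane continuum admits a minimal homeomorphism if and only if it is not the pseudo-arc.}
\vspace{0.2cm}

\noindent
Our obstruction uses commutativity, and we have not been able to decide what happens without it.
\begin{que}
Is there a pseudo-circle $\Lambda$ with $\rho(\Ext(\Lambda))=\T$?
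\end{que}

\section{Preliminaries}

\subsection{Continua}
A \emph{continuum} is a compact connected metric space with more than one point. It is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other. It is \emph{arc-like} (\emph{circle-like}) if it can be mapped onto an arc (a circle) with arbitrarily small fibers. We use three uniqueness theorems as definitions.
\begin{itemize}
\item The \emph{pseudo-arc} is the hereditarily indecomposable arc-like continuum \cite{Bing}.
\item The \emph{pseudo-circle} is the hereditarily indecomposable circle-like plane continuum that separates the plane \cite{Bing,Fearnley}.
\item The \emph{circle of pseudo-arcs} is the circle-like continuum that has a continuous decomposition into pseudo-arcs whose quotient is a circle \cite{BJ}.
\end{itemize}
None of these continua is locally connected.

A continuous real function $g$ on an interval is \emph{$\delta$-crooked} if for all $a<b$ in the interval there are $a\le c\le d\le b$ with
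$$|g(c)-g(b)|\le\delta\quad\text{and}\quad |g(d)-g(a)|\le\delta .$$
The condition does not change when the interval is reversed. By the intermediate value theorem, if $g$ is $\delta$-crooked then so is $g\circ v$, for every continuous map $v$ of an interval into the domain of $g$. For all $L,\delta>0$ there is a $\delta$-crooked map $W:[0,1]\to[-L,L]$ with $W(0)=-L$ and $W(1)=L$. This is the basic step in the construction of the pseudo-arc; see \cite{Bing}.

\subsection{Rotation numbers and prime ends}
Let $\A=\T\times\R$, with the flat metric $\dist$, and let $\Sp=\A\cup\{\pm\infty\}$. The distance from $t\in\T$ to $0$ is denoted by $\|t\|$. A \emph{cofrontier} is a continuum $\Lambda\subset\A$ whose complement in $\Sp$ consists of two domains $U^\pm\ni\pm\infty$, each with boundary $\Lambda$. All our pseudo-circles are cofrontiers. We write $\Ext(\Lambda)$ for the group of orientation preserving homeomorphisms of $\Sp$ that fix $\pm\infty$ and map $\Lambda$ onto itself.

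The group $\Ext(\Lambda)$ acts on the circle of prime ends of $U^+$, which we orient in agreement with $\T$. The \emph{rotation number} $\rho(F)\in\T$ is the Poincar\'e rotation number of $F$ on this circle. Each prime end has a principal set and an impression, and the action respects both. We need the following facts.
\begin{itemize}
\item[(P1)] Suppose that $F\in\Ext(\Lambda)$ has a lift $\tilde F$ to $\R^2$ such that, for every $z$ over $\Lambda$, the first coordinate of $\tilde F^j(z)/j$ tends to $\alpha$. Then $\rho(F)=\alpha \bmod 1$. Indeed, by Matsumoto's theorem \cite{Matsumoto}, the prime end rotation number is the mean displacement of some invariant probability measure on $\Lambda$.
\item[(P2)] Some prime end has a one-point principal set. Any arc in $U^+$ that lands on $\Lambda$ defines such a prime end.
\item[(P3)] For a residual set of prime ends the impression equals the principal set (Collingwood).
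\item[(P4)] If all impressions are points, then $\Lambda$ is locally connected (Carath\'eodory).
\end{itemize}
For (P2)--(P4) see \cite[Chapter 2]{Pommerenke}.

\subsection{Three lemmas on the circle}
The first lemma replaces the rational symmetry of the usual constructions. It is the only place in the construction where the assumption $H\neq\T$ is used.

\begin{lem}\label{lem:invariant}
Let $E$ be a compact subset of a proper subgroup of $\T$, and let $\varepsilon>0$. There is a continuous function $v:\T\to[0,1]$ that takes both values $0$ and $1$ on every closed arc of length $\varepsilon$, and satisfies
$$|v(\theta+\alpha)-v(\theta)|\le\varepsilon\quad\text{for all }\theta\in\T,\ \alpha\in E.$$
\end{lem}
\begin{proof}
We may assume that $0\in E=-E$. Fix an integer $K\ge1/\varepsilon$ and a finite set $Z_0$ that meets every closed arc of length $\varepsilon$. Put $Z_{k+1}=Z_k+E$, so that $Z_0\subset Z_1\subset\cdots$. A proper subgroup of $\T$ has empty interior, so its compact subsets are nowhere dense. The set $Z_K$ is a finite union of translates of such a subset, hence it is compact and nowhere dense. Choose a finite set $P\subset\T\setminus Z_K$ that meets every closed arc of length $\varepsilon$. Let $M=1/\dist(P,Z_K)$ and
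$$v(\theta)=\max_{0\le k\le K}\ \max\Big\{0,\ 1-\frac kK-M\dist(\theta,Z_k)\Big\}.$$
Then $v=1$ on $Z_0$ and $v=0$ on $P$.

Let $\alpha\in E$. If $v(\theta)>0$, the maximum is attained at some $k<K$. Since $\dist(\theta+\alpha,Z_{k+1})\le\dist(\theta,Z_k)$, we get $v(\theta+\alpha)\ge v(\theta)-1/K$. This inequality is trivial if $v(\theta)=0$. Applying it also to $-\alpha$, at the point $\theta+\alpha$, finishes the proof.
\end{proof}

\begin{lem}\label{lem:crooked}
Let $W:[0,1]\to[-L,L]$ be a $\delta$-crooked surjection. Let $v:\R\to[0,1]$ be continuous and take both values $0$ and $1$ on every closed interval of length $\delta$. Put $f(\theta)=\theta+W(v(\theta))$. If $|f(a)-f(b)|\le2L+2\delta$, then there are $c,d$ such that the sequence $a,c,d,b$ is monotone and
$$|f(c)-f(b)|\le3\delta,\qquad |f(d)-f(a)|\le3\delta.$$
\end{lem}
\begin{proof}
By symmetry assume $a\le b$. If $b-a\le2\delta$, the conclusion holds because $W\circ v$ is $\delta$-crooked.

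Let $b-a>2\delta$. Consider the interval $[a,b]$ and the two closed intervals of radius $L+\delta$ centered at $f(a)$ and $f(b)$. These three intervals intersect pairwise, so they have a common point $s$. Choose an interval of length $2\delta$ in $[a,b]$ that contains $s$. On each of its halves $W\circ v$ takes all values in $[-L,L]$. Hence there are $c$ in the left half and $d$ in the right half with
$$|W(v(c))-(f(b)-s)|\le\delta,\qquad |W(v(d))-(f(a)-s)|\le\delta.$$
As $|c-s|\le2\delta$ and $|d-s|\le2\delta$, these points are as required.
\end{proof}

The last lemma will give minimality. What matters is that $\eta$ does not depend on $\alpha$, however close $\alpha$ is to a rational number.

\begin{lem}\label{lem:drift}
For every $\delta>0$ there is $\eta=\eta(\delta)>0$ with the following property. Let $\alpha$ be irrational, and let $(t_j)_{j\ge0}$ be real numbers such that $|t_{j+1}-t_j-\alpha|\le\eta$ for all $j$ and $t_j/j\to\alpha$. Then every point of $\T$ lies within $\delta$ of some $t_j\bmod1$.
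\end{lem}
\begin{proof}
Take an integer $Q\ge2/\delta$ and put $\eta=\delta/(2Q)$. By Dirichlet's theorem there are integers $p$ and $1\le q\le Q$ with $|q\alpha-p|\le1/Q$. The numbers $s_j=t_{jq}-jp$ satisfy
$$|s_{j+1}-s_j|\le 1/Q+Q\eta\le\delta\quad\text{and}\quad s_j/j\to q\alpha-p\neq0.$$
So they go to infinity in steps of size at most $\delta$, and pass within $\delta$ of every point modulo $1$.
\end{proof}

\section{Pseudo-circles with many rotation numbers}\label{sec:construction}

\begin{thm}\label{thm:existence}
Let $H$ be a proper $\sigma$-compact subgroup of $\T$. There are a pseudo-circle $\Lambda$ and a homomorphism $H\to\Ext(\Lambda)$, $\alpha\mapsto F_\alpha$, such that $\rho(F_\alpha)=\alpha$ for all $\alpha$ and $F_\alpha|_\Lambda$ is minimal for all irrational $\alpha$.
\end{thm}
\begin{proof}
Write $H$ as the union of compact sets $E_0\subset E_1\subset\cdots$. The construction depends on positive numbers $L_n$, where $L_n$ has to be known only at the start of step $n$. For the present theorem we shall take $L_n=1$. We keep these numbers general until the end of the proof, because another choice is needed in Section \ref{sec:homogeneous}.

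All homeomorphisms below are defined on $\R^2$ and commute with the translation by $(1,0)$. We use the same letters for the induced maps of $\A$, and we regard functions on $\T$ as periodic functions on $\R$. Let $R_\alpha(\theta,r)=(\theta+\alpha,r)$.

We define homeomorphisms $\Phi_n$ of $\R^2$, uniformly continuous together with their inverses, starting with $\Phi_0=\operatorname{id}$. The first coordinate of $\Phi_n^{-1}$ is denoted by $\theta_n$. It is a real function on $\R^2$ and induces a map $\A\to\T$. Given $\Phi_0,\dots,\Phi_n$ and $L_n$, step $n$ consists of the following choices, in this order.
\begin{itemize}
\item[(C1)] Choose $0<a_n\le1/3$ and $0<\delta_n\le L_n/4$ so small that the annulus $A_n=\Phi_n(\T\times[-3a_n,3a_n])$ satisfies
\begin{equation}\label{eq:small}
z,z'\in A_n,\quad \|\theta_n(z)-\theta_n(z')\|\le5\delta_n\quad\Longrightarrow\quad\dist(z,z')\le2^{-n}.
\end{equation}
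If $n\ge1$, require also that $|W_{n-1}(r)-W_{n-1}(r')|\le\delta_{n-1}$ whenever $|r-r'|\le3a_n$.
\item[(C2)] Choose $0<\eta_n\le\min\{2^{-n},\eta(\delta_n)\}$, with $\eta(\cdot)$ from Lemma \ref{lem:drift}.
\item[(C3)] Choose a $\delta_n$-crooked map $W_n:[0,1]\to[-L_n,L_n]$ with $W_n(0)=-L_n$ and $W_n(1)=L_n$. Extend it to $\R$ by these two constants, and put
$$S_n(\theta,r)=(\theta+W_n(r),\,a_nr).$$
\item[(C4)] Choose $0<\varepsilon_n\le\delta_n/2$ so small that, for each $k\le n$, the map $\Phi_k^{-1}\Phi_nS_n$ sends points of $\R^2$ at distance at most $\varepsilon_n$ to points at distance at most $2^{-n-1}\eta_k$.
\item[(C5)] Let $v_n$ be given by Lemma \ref{lem:invariant} for $E_n$ and $\varepsilon_n$, and put
$$V_n(\theta,r)=(\theta,\,r+v_n(\theta)),\qquad \Phi_{n+1}=\Phi_nS_nV_n.$$
\end{itemize}
If $\Phi_{n+1}^{-1}(z)=(\theta,r)$, then
$$\Phi_n^{-1}(z)=\big(\theta+W_n(r+v_n(\theta)),\ a_n(r+v_n(\theta))\big).$$
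For $z\in A_{n+1}$ we have $|r|\le3a_{n+1}\le1$, so the second coordinate lies in $[-a_n,2a_n]$. Thus $A_{n+1}\subset\operatorname{int}A_n$. With $f_n(\theta)=\theta+W_n(v_n(\theta))$, the same formula and (C1) give
\begin{align}
|\theta_n(z)-\theta_{n+1}(z)|&\le L_n &&\text{for all } z\in\R^2,\label{eq:bounded}\\
|\theta_n(z)-f_n(\theta_{n+1}(z))|&\le\delta_n &&\text{for all } z\in\R^2\text{ over }A_{n+1}.\label{eq:bonding}
\end{align}
Let $\Lambda=\bigcap_nA_n$.

\begin{clm}\label{clm:cofrontier}
$\Lambda$ is a circle-like cofrontier.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:cofrontier}]
Each $\Phi_n$ preserves the two ends of $\A$. So $\Sp\setminus A_n$ consists of two open disks $U_n^\pm\ni\pm\infty$, and $\overline{U_n^\pm}\subset U_{n+1}^\pm$. Hence $\Lambda$ is a continuum whose complement consists of the two domains $U^\pm=\bigcup_nU_n^\pm$. For every $\theta\in\T$ the arc $\Phi_n(\{\theta\}\times[-3a_n,3a_n])$ joins $U^-$ to $U^+$, and it has diameter at most $2^{-n}$ by \eqref{eq:small}. These arcs cover $\Lambda$, so $\Lambda=\partial U^-=\partial U^+$. Each of them meets $\Lambda$, so $\theta_n$ maps $\Lambda$ onto $\T$, with fibers of diameter at most $2^{-n}$.
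\end{proof}

For a real number $\alpha$ whose class lies in $H$, let $F_{\alpha,n}=\Phi_nR_\alpha\Phi_n^{-1}$.

\begin{clm}\label{clm:action}
The maps $F_{\alpha,n}$ converge uniformly on $\R^2$ to a map $F_\alpha$. These limits induce a homomorphism $H\to\Ext(\Lambda)$. If the class of $\alpha$ lies in $E_n$, then
\begin{equation}\label{eq:pseudo}
|\theta_n(F_\alpha(z))-\theta_n(z)-\alpha|\le\eta_n\quad\text{for all }z\in\R^2.
\end{equation}
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:action}]
Let the class of $\alpha$ lie in $E_m$. As $S_m$ commutes with $R_\alpha$,
$$F_{\alpha,m}=(\Phi_mS_m)R_\alpha(\Phi_mS_m)^{-1},\qquad F_{\alpha,m+1}=(\Phi_mS_m)V_mR_\alpha V_m^{-1}(\Phi_mS_m)^{-1}.$$
The map
$$V_mR_\alpha V_m^{-1}(\theta,r)=(\theta+\alpha,\ r+v_m(\theta+\alpha)-v_m(\theta))$$
is $\varepsilon_m$-close to $R_\alpha$. So (C4) yields
\begin{equation}\label{eq:cauchy}
\big|\Phi_k^{-1}F_{\alpha,m+1}(z)-\Phi_k^{-1}F_{\alpha,m}(z)\big|\le2^{-m-1}\eta_k\quad\text{for all } k\le m,\ z\in\R^2.
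\end{equation}
The case $k=0$ gives uniform convergence. To obtain \eqref{eq:pseudo}, take $k=n$, sum \eqref{eq:cauchy} over $m\ge n$, and use $\theta_n\circ F_{\alpha,n}=\theta_n+\alpha$.

The identities $F_{\alpha+\beta,m}=F_{\alpha,m}F_{\beta,m}$ pass to the limit, and $F_0=\operatorname{id}$. Therefore every $F_\alpha$ is a homeomorphism. As $F_1=R_1$, the induced map of $\A$ depends only on the class of $\alpha$. Each $F_{\alpha,m}$ is at bounded distance from the identity, by uniform continuity of $\Phi_m$, and hence so is $F_\alpha$. Thus $F_\alpha$ preserves orientation and extends to $\Sp$, fixing $\pm\infty$.

Finally, $F_{\alpha,m}(A_m)=A_m$. So for $z\in\Lambda$ and $m\ge n$ we have $F_{\alpha,m}(z)\in A_n$, and therefore $F_\alpha(z)\in\Lambda$. The same holds for $-\alpha$, whence $F_\alpha(\Lambda)=\Lambda$.
\end{proof}

\begin{clm}\label{clm:minimal}
We have $\rho(F_\alpha)=\alpha\bmod1$. If $\alpha$ is irrational, then $F_\alpha|_\Lambda$ is minimal.
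\end{clm}
\begin{proof}[Proof of Claim \ref{clm:minimal}]
Fix $z\in\R^2$. By \eqref{eq:pseudo}, for all large $n$,
$$\limsup_{j\to\infty}\big|\theta_n(F_\alpha^j(z))/j-\alpha\big|\le\eta_n.$$
By \eqref{eq:bounded} the left-hand side is the same for all $n\ge0$, and $\eta_n\to0$. Hence $\theta_n(F^j_\alpha(z))/j\to\alpha$ for every $n$. The case $n=0$ and (P1) give the first statement.

Now let $\alpha$ be irrational, let $z,z'\in\Lambda$, and take $n$ so large that the class of $\alpha$ lies in $E_n$. For a lift $\tilde z$ of $z$, Lemma \ref{lem:drift} applies to $t_j=\theta_n(F_\alpha^j(\tilde z))$. It gives $j\ge0$ with $\|\theta_n(F^j_\alpha(z))-\theta_n(z')\|\le\delta_n$. By \eqref{eq:small}, $\dist(F_\alpha^j(z),z')\le2^{-n}$. So the forward orbit of $z$ is dense in $\Lambda$.
\end{proof}

\begin{clm}\label{clm:HI}
Let $K\subset\Lambda$ be a continuum. Suppose that for each $n$ either $L_n=1$, or $\theta_{n+1}(K)$ lies in an arc of length $2\delta_n<1$. Then $K$ is hereditarily indecomposable.
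\end{clm}
\begin{proof}[Proof of Claim \ref{clm:HI}]
Suppose that $X,Y\subset K$ are intersecting continua, and that there are points $x\in X\setminus Y$ and $y\in Y\setminus X$. Choose $n$ with
$$2^{-n}<\min\{\dist(x,Y),\dist(y,X)\}.$$
By \eqref{eq:small}, $\theta_n(y)\notin\theta_n(X)$ and $\theta_n(x)\notin\theta_n(Y)$. So $\theta_n$ has a continuous real branch on each of $X$ and $Y$, and they lift homeomorphically to continua $\tilde X,\tilde Y\subset\R^2$. We choose the lifts so that they intersect. Let $\tilde x\in\tilde X$ and $\tilde y\in\tilde Y$ lie over $x$ and $y$, and put $a=\theta_{n+1}(\tilde x)$ and $b=\theta_{n+1}(\tilde y)$.

We check that $|f_n(a)-f_n(b)|\le2L_n+2\delta_n$. The intervals $\theta_n(\tilde X)$ and $\theta_n(\tilde Y)$ intersect and are shorter than $1$, so $|\theta_n(\tilde x)-\theta_n(\tilde y)|<2$. If $L_n=1$, the inequality follows from \eqref{eq:bonding}. In the other case $|a-b|\le2\delta_n$, and it follows from the formula for $f_n$.

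Let $c,d$ be given by Lemma \ref{lem:crooked}. The intervals $I=\theta_{n+1}(\tilde X)\ni a$ and $J=\theta_{n+1}(\tilde Y)\ni b$ intersect, so $c\in I\cup J$. If $c=\theta_{n+1}(z)$ with $z\in\tilde X$, then \eqref{eq:bonding} gives
$$|\theta_n(z)-\theta_n(\tilde y)|\le\delta_n+|f_n(c)-f_n(b)|+\delta_n\le5\delta_n.$$
By \eqref{eq:small} this implies $\dist(y,X)\le2^{-n}$, which is false. So $c\in J$. As $d$ lies between $c$ and $b$, also $d\in J$. The same estimate, with $|f_n(d)-f_n(a)|\le3\delta_n$, now gives $\dist(x,Y)\le2^{-n}$, a contradiction.
\end{proof}

Take $L_n=1$ for all $n$. Then $\Lambda$ is a pseudo-circle by Claims \ref{clm:cofrontier} and \ref{clm:HI}, and the action is provided by Claims \ref{clm:action} and \ref{clm:minimal}.
\end{proof}

\begin{rem}
Every countable subgroup of $\T$ satisfies the hypothesis, which answers (Q1) and (Q2). A much larger example is
$$H=\Big\{\alpha\in\T:\ \sum_{n\ge1}\|2^{n^2}\alpha\|<\infty\Big\}.$$
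This group is $\sigma$-compact because the sum is lower semicontinuous, and it does not contain $1/3$. It contains every number whose binary digits vanish in the positions $n^2+1,\dots,n^2+\lceil2\log_2n\rceil$ for all $n\ge2$. These positions have density zero, so $H$ has Hausdorff dimension one.
\end{rem}

\section{Cofrontiers with all rotation numbers}\label{sec:obstruction}
We now show that the assumption $H\ne\T$ cannot be removed. No continuity of the action with respect to the rotation number is assumed.

\begin{thm}\label{thm:obstruction}
Let $\Lambda$ be a cofrontier, and let $G\subset\Ext(\Lambda)$ be an abelian group with $\rho(G)=\T$. Then $\Lambda$ is locally connected.
\end{thm}
\begin{proof}
Let $C$ be the circle of prime ends of $U^+$. As $G$ is abelian, it preserves a probability measure $\mu$ on $C$. Some element of $G$ has irrational rotation number, so $\mu$ has no atoms. Fix $e_0\in C$ and put $h(e)=\mu([e_0,e))\bmod1$. Then $h:C\to\T$ is a continuous monotone surjection, and
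$$h(g(e))=h(e)+\rho(g)\quad\text{for all }g\in G,\ e\in C.$$
The set of $t\in\T$ for which $h^{-1}(t)$ is a nondegenerate arc is countable. It is also invariant under all rotations, so it is empty. Thus $h$ is a homeomorphism, and $G$ acts transitively on $C$.

By transitivity and (P2), all principal sets are points. By (P3) some impression is then a point, and by transitivity all impressions are points. Now (P4) applies.
\end{proof}

\begin{thm}\label{thm:main}
For a $\sigma$-compact subgroup $H$ of $\T$ the following are equivalent.
\begin{enumerate}[(i)]
\item $H\neq\T$.
\item There are a pseudo-circle $\Lambda$ and a homomorphism $H\to\Ext(\Lambda)$, $\alpha\mapsto F_\alpha$, such that $\rho(F_\alpha)=\alpha$ for all $\alpha$ and $F_\alpha|_\Lambda$ is minimal for all irrational $\alpha$.
\item There are a pseudo-circle $\Lambda$ and an abelian group $G\subset\Ext(\Lambda)$ with $\rho(G)=H$.
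\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:existence} shows that (i) implies (ii). The image of the homomorphism in (ii) is a group as in (iii). As the pseudo-circle is not locally connected, (iii) implies (i) by Theorem \ref{thm:obstruction}.
\end{proof}

\section{Minimal products on a fixed embedding}\label{sec:disjoint}
To answer (Q3) we put uncountably many jointly minimal homeomorphisms on one pseudo-circle. Large families of mutually disjoint systems are used in a similar spirit by Glasner, Tsankov, Weiss and Zucker \cite{GTWZ}.

\begin{thm}\label{thm:disjoint}
There is a pseudo-circle $\Lambda$ with the following property. For every minimal map $T$ of a compact metric space there is $F\in\Ext(\Lambda)$ such that $T\times F|_\Lambda$ is minimal.
\end{thm}
\begin{proof}
Fix a Cantor set $D\subset\T$ whose elements satisfy no nontrivial linear relation with integer coefficients; see \cite[Chapter 5]{Rudin}. The group $H$ generated by $D$ is $\sigma$-compact. It is torsion-free, hence proper. We run the construction of Theorem \ref{thm:existence} with $D\subset E_0$ and $L_n=1$, adding one requirement to (C2).

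At step $n\ge1$ consider all tuples $(\alpha_1,\dots,\alpha_m)\in D^m$, $1\le m\le n$, whose entries are at mutual distance at least $1/n$. They form a compact set, and each of them defines a minimal translation of $\T^m$ by Kronecker's theorem. By compactness there is $N_n\ge1$ such that the first $N_n$ multiples of any such tuple are $\delta_n/2$-dense in $\T^m$, in the maximum metric. We require $\eta_n\le\delta_n/(2N_n)$. From now on $F_\alpha$ stands for its restriction to $\Lambda$.

\begin{clm}\label{clm:joint}
For distinct $\alpha_1,\dots,\alpha_m\in D$ the map $F_{\alpha_1}\times\dots\times F_{\alpha_m}$ of $\Lambda^m$ is minimal.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:joint}]
The tuple is among those considered at step $n$, for all large $n$. Let $(z_i)$ and $(z_i')$ be points of $\Lambda^m$. There is $j\le N_n$ with $\|\theta_n(z_i)+j\alpha_i-\theta_n(z_i')\|\le\delta_n/2$ for all $i$. By \eqref{eq:pseudo},
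$$\|\theta_n(F_{\alpha_i}^j(z_i))-\theta_n(z'_i)\|\le\delta_n/2+N_n\eta_n\le\delta_n.$$
So $\dist(F^j_{\alpha_i}(z_i),z_i')\le2^{-n}$ for all $i$, by \eqref{eq:small}.
\end{proof}

Let $T$ be a minimal map of a compact metric space $X$, and suppose that $T\times F_\alpha$ is not minimal for any $\alpha\in D$. Fix a countable base of nonempty open subsets of $X$. For each $\alpha\in D$ there is a nonempty closed forward invariant set $Z_\alpha\subset X\times\Lambda$ that misses a product $U_\alpha\times O_\alpha$, where $U_\alpha$ belongs to the base and $O_\alpha\subset\Lambda$ is nonempty and open. As $D$ is uncountable, one set $U$ equals $U_\alpha$ for infinitely many $\alpha$.

By minimality and compactness there is $m$ such that any $m$ consecutive points of a $T$-orbit include a point of $U$. Choose distinct $\alpha_1,\dots,\alpha_m$ with $U_{\alpha_i}=U$, and a point $x\in X$. Each $Z_{\alpha_i}$ projects onto $X$, so it contains a point $(x,z_i)$. By Claim \ref{clm:joint} there is $j\ge0$ such that
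$$F_{\alpha_i}^{j}(z_i)\in F_{\alpha_i}^{-i}(O_{\alpha_i})\quad\text{for } i=1,\dots,m.$$
The point $(T^{j+i}(x),F_{\alpha_i}^{j+i}(z_i))$ lies in $Z_{\alpha_i}$ and its second coordinate lies in $O_{\alpha_i}$. Hence $T^{j+i}(x)\notin U$ for $i=1,\dots,m$. This contradicts the choice of $m$.
\end{proof}

\section{On minimality of homogeneous plane continua}\label{sec:homogeneous}
If the amplitudes $L_n$ decrease quickly, the construction produces a circle of pseudo-arcs in place of a pseudo-circle.

\begin{thm}\label{thm:CPA}
Theorem \ref{thm:main} remains true when ``pseudo-circle'' is replaced by ``cofrontier homeomorphic to the circle of pseudo-arcs''. Moreover, in (ii) one can arrange that each $F_\alpha$ acts on the quotient circle as the rotation by $\alpha$.
\end{thm}
\begin{proof}
Only the implication from (i) to (ii) needs a new argument. We run the construction of Theorem \ref{thm:existence} with
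$$L_0=1/8,\qquad L_{n+1}=\delta_n/2.$$
Claims \ref{clm:cofrontier}--\ref{clm:minimal} show that $\Lambda$ is a circle-like cofrontier with the required action. It remains to decompose it into pseudo-arcs.

By (C1) and (C4) we have $\varepsilon_n\le L_{n+1}\le L_n/8$. So the sums $s_n=\sum_{k\ge n}L_k$ satisfy $s_0\le1/7$ and $s_{n+1}\le\delta_n$. By \eqref{eq:bounded} the maps $\theta_n$ converge uniformly on $\Lambda$ to a map $p:\Lambda\to\T$ with $\|p-\theta_n\|\le s_n$. By \eqref{eq:pseudo}, $p\circ F_\alpha=p+\alpha$.

For $t\in\T$ consider the closed disks
$$D_n(t)=\Phi_n\big([t-s_n,t+s_n]\times[-3a_n,3a_n]\big).$$
They are nested, by \eqref{eq:bounded}, and their intersection is $P_t=p^{-1}(t)$. Hence $P_t$ is nonempty, compact and connected.

\begin{clm}\label{clm:fibers}
For all $n$ and $t$, the set $\theta_n(P_t)$ contains the arc $I_n(t)$ with center $t$ and radius $L_n-2\delta_n$.
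\end{clm}
\begin{proof}[Proof of Claim \ref{clm:fibers}]
By compactness it suffices to show that $\theta_n(D_m(t))\supset I_n(t)$ whenever $n\le m$. We fix $m$ and use downward induction on $n$. The case $n=m$ is clear.

Suppose that the inclusion holds for $n+1\le m$. The arc with center $t$ and radius $L_{n+1}/2$ lies in $I_{n+1}(t)$ and has length at least $\varepsilon_n$. So $v_n$ takes the values $0$ and $1$ on it. By \eqref{eq:bonding}, the set $\theta_n(D_m(t))$ then contains a point within $2\delta_n$ of $t-L_n$ and a point within $2\delta_n$ of $t+L_n$. It is a connected subset of the arc $[t-s_n,t+s_n]$, so it contains $I_n(t)$.
\end{proof}

In particular $P_t$ is not a point. The map $\theta_n$ sends it onto an arc with fibers of diameter at most $2^{-n}$, so it is arc-like. The set $\theta_{n+1}(P_t)$ lies in an arc of length $2s_{n+1}\le2\delta_n$, so $P_t$ is hereditarily indecomposable by Claim \ref{clm:HI}. Thus $P_t$ is a pseudo-arc.

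Finally, let $\|t-t'\|\le\delta_n$ and $z\in P_t$. Then $\|\theta_n(z)-t'\|\le L_n+2\delta_n$, so $\theta_n(z)$ is within $4\delta_n$ of $I_n(t')$. By Claim \ref{clm:fibers} and \eqref{eq:small}, $\dist(z,P_{t'})\le2^{-n}$. The roles of $t$ and $t'$ are symmetric, so $P_t$ depends continuously on $t$ in the Hausdorff metric. Therefore $\{P_t\}$ is a continuous decomposition of $\Lambda$ into pseudo-arcs with quotient $\T$, and $\Lambda$ is the circle of pseudo-arcs.
\end{proof}

\begin{thm}\label{thm:homogeneous}
A homogeneous plane continuum admits a minimal homeomorphism if and only if it is not the pseudo-arc.
\end{thm}
\begin{proof}
By \cite{HO} such a continuum is the circle, the pseudo-arc or the circle of pseudo-arcs. The circle has irrational rotations, and the circle of pseudo-arcs has minimal homeomorphisms by Theorem \ref{thm:CPA}. The pseudo-arc has the fixed point property \cite{Hamilton}, so it has no minimal map.
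\end{proof}

\end{document}
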